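\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fb{\mathfrak b}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\fc{\mathfrak c}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fs{\mathfrak s}
\def\fa{\mathfrak a}
\def\cL{\mathcal L}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\ol{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Families of Kac--Moody Lie algebras]{A local triviality theorem for families of Kac--Moody Lie algebras}
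\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We prove that a flat, finitely generated Lie algebra over a Dedekind ring containing $\QQ$, whose geometric fibres are indecomposable symmetrizable Kac--Moody algebras, is constant locally for the \'etale topology. This is the Kac--Moody counterpart of Demazure's theorem on semisimple group schemes and of Sathaye's theorem on fibrations by affine planes. Over a normal base of any dimension we show that the Cartan matrix is constant, and that the family becomes Zariski locally constant after a finite extension and a birational modification. The proof rests on the fact that a Kac--Moody algebra has two ends, and on its twin building.
\end{abstract}

\maketitle

\section{Introduction}

The theory of semisimple groups over a base begins with a theorem of Demazure: a smooth affine group scheme with semisimple geometric fibres is split locally for the \'etale topology \cite[Exp.~XXII]{SGA3}. In characteristic $0$ the same is true of Lie algebras. This theorem converts a condition on fibres into a torsor. It is the reason why Chevalley's conjugacy theorem has a relative form, and why families of semisimple Lie algebras can be studied by non-abelian cohomology.

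For symmetrizable Kac--Moody algebras over a field, the conjugacy theorem is due to Peterson and Kac \cite{PK}. Chernousov, Egorov, Gille and Pianzola \cite{CEGP}, building on \cite{CGP}, derived its affine case from \cite{SGA3} by treating a loop algebra as an object of finite rank over a ring of Laurent polynomials. This point of view is developed further in \cite{CNPY} and \cite{MPS}, and forms over a field are studied in \cite{R}. These works start from an algebra which is known to be locally split. One is led to ask whether Demazure's theorem itself holds for Kac--Moody algebras, including those of indefinite type, which have no description by loops.

In finite dimension one shows that infinitesimal deformations are trivial and then algebraizes. The first step survives for loop algebras \cite{LR}. The second does not: Fialowski and Schlichenmaier \cite{FS} constructed families in which a loop algebra is the special fibre and the other fibres are not isomorphic to it. Nor is it a formal matter that a family with isomorphic fibres is locally constant. For polynomial algebras over a discrete valuation ring containing $\QQ$, this is a theorem of Sathaye \cite{Sa} in two variables, and a counterexample in three variables is given in \cite{O}.

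All rings in this paper contain $\QQ$. By a \emph{Kac--Moody algebra} we mean the algebra $\fg(A)$ of a generalized Cartan matrix $A$ which is indecomposable, symmetrizable and not of finite type. A \emph{Kac--Moody fibration} over a noetherian ring $R$ is a Lie algebra $\cL$ over $R$ which is flat as a module, finitely generated as a Lie algebra, and whose geometric fibres are Kac--Moody algebras. It is \emph{split} if $\cL\simeq\fg(A)\otimes_\QQ R$ for some $A$. No grading, Cartan subalgebra or bilinear form is part of the data.

\medskip

\noindent{\bf Main Theorem.} {\it Let $\cL$ be a Kac--Moody fibration over a noetherian normal domain $R$ with fraction field $K$.

\smallskip\noindent
{\rm (a)} If $R$ is a Dedekind ring, then $\cL$ is split locally for the \'etale topology. If $R=k[t]$ with $k$ algebraically closed, then $\cL$ is split.

\smallskip\noindent
{\rm (b)} If $\cL\otimes_RK$ is split, then $\cL$ is split over every valuation ring of $K$ containing $R$. If moreover $R$ is a principal ideal domain, then $\cL$ is split.

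\smallskip\noindent
{\rm (c)} All geometric fibres of $\cL$ have the same Cartan matrix. There are a finite extension $K'/K$ and a projective birational model of the normalization of $\Spec R$ in $K'$ over which $\cL$ is Zariski locally split.}

\medskip

Over a discrete valuation ring, (b) is the analogue of the Grothendieck--Serre conjecture for split groups, and it holds without any assumption of local triviality. We do not know whether the first assertion of (a) extends to regular rings of dimension $\geq2$.

The proof does not algebraize a formal splitting. We start from a splitting of the generic fibre and show that its Borel subalgebras specialize to Borel subalgebras. The main point is that the positive and the negative part of the generic fibre cannot specialize to the same end of the special fibre (Sections \ref{ends} and \ref{finite}). We then move one of the two Borel subalgebras in the building until their specializations are opposite. Three ideas are borrowed. Commutators with a projection operator are used as in Tate's theory of residues \cite{Ta}. The improvement of a special fibre by elementary steps goes back to Seshadri \cite{Se} and Langton \cite{L}. The fixed point argument of Section \ref{last} is the one used by Rousseau and R\'emy for forms over a field \cite{R}.

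\section{Kac--Moody Lie algebras and their buildings}\label{prelim}

\noindent{\bf The algebra.} Let $A=(a_{ij})$ have size $n$ and corank $c$, and let $\fg=\fg(A)$, defined over $\QQ$. We write $\fg_R=\fg\otimes_\QQ R$, and omit the subscript when the field of scalars is clear. The Cartan subalgebra $\fh$ has dimension $n+c$. The simple roots and coroots satisfy $\alpha_j(\alpha_i^\vee)=a_{ij}$, the Chevalley generators are $e_i,f_i$, and $\fb^\pm=\fh\oplus\fn^\pm$. Let $\fh'$ be the span of the simple coroots. We use the following facts \cite[1.6, 1.7, 2.2, 9.11]{Kac}.
\begin{itemize}
\item The centre $\fc=\bigcap\ker\alpha_i$ has dimension $c$ and lies in $\fh'$.
\item The derived algebra $\fg'=\fn^-\oplus\fh'\oplus\fn^+$ is perfect, and is defined by the Chevalley--Serre relations.
\item Over any field, an ideal of $\fg$ is central or contains $\fg'$.
\item $\fg$ has a nondegenerate invariant symmetric form, the \emph{standard form}.
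\end{itemize}

Choose $\rho^\vee\in\fh$ with $\alpha_i(\rho^\vee)=1$ for all $i$, and let $\fg=\bigoplus_m\fg^m$ be the grading by the eigenvalues of $\ad\rho^\vee$. Each $\fg^m$ is finite dimensional. The symbols $\fg^{\geq m}$, $\fg^{<m}$ and $\fg^{[l,m]}$ have the obvious meaning. For any invariant form, $\fg^l$ and $\fg^m$ are orthogonal unless $l+m=0$.

\begin{lemma}\label{forms}
Over any field, a symmetric bilinear form on $\fg$ which is invariant under $\fg'$ is invariant under $\fg$. It is the sum of a multiple of the standard form and of a form pulled back from $\fg/\fg'$. It is nondegenerate if and only if it does not vanish on $\fg'\times\fg$. These forms constitute a space of dimension $1+c(c+1)/2$.
\end{lemma}

\begin{proof}
For $h\in\fh$ and $x,y\in\fg'$ we have $([h,x],y)=(h,[x,y])=-(x,[h,y])$. So the restriction of the form to $\fg'$ is $\fh$-invariant. A root vector is a sum of brackets $[x,y]$ of weight vectors in $\fg'$ whose weights have nonzero sum, so the same identity shows that it is orthogonal to $\fh$. Hence the form is $\fh$-invariant.

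Next, $(h,\alpha_i^\vee)=\alpha_i(h)(e_i,f_i)$. Since $A$ is indecomposable, the numbers $(e_i,f_i)$ are proportional to their standard values. After subtracting $\lambda$ times the standard form, we may make them zero. The radical then contains $e_i$, hence $\fg'$. If $\lambda\neq0$, the radical of the original form is an ideal not containing $\fg'$. It is therefore central, and so orthogonal to $\fg$ for the standard form. Thus it is zero.
\end{proof}

\begin{lemma}\label{realization}
Let $V$ be a local ring and $M$ a free $V$-module of rank $n+c$. Let $\beta_i^\vee\in M$ and $\beta_j\in M^*$ satisfy $\beta_j(\beta_i^\vee)=a_{ij}$, and suppose that both families are linearly independent modulo the maximal ideal. Then there is an isomorphism $\fh_V\to M$ under which $\alpha_i^\vee,\alpha_j$ correspond to $\beta_i^\vee,\beta_j$.
\end{lemma}

\begin{proof}
Complete the $\alpha_i^\vee$ to a basis of $\fh$ by $d_1,\dots,d_c$. Send $\alpha_i^\vee$ to $\beta_i^\vee$, and send $d_l$ to any $d_l'\in M$ with $\beta_j(d'_l)=\alpha_j(d_l)$ for all $j$. Modulo the maximal ideal, the kernel of this map lies in $\fc\subset\fh'$, and so is zero.
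\end{proof}

\noindent{\bf The twin building.} We now work over a field $k$. Let $G$ be the group of automorphisms of $\fg$ generated by all $\exp(\lambda\ad e_i)$ and $\exp(\lambda\ad f_i)$, and put $X^\pm=G\cdot\fb^\pm$. Elements of $X^+\cup X^-$ are called \emph{Borel subalgebras}. The sets $X^\pm$ are the two halves of a twin building \cite{PK,Ti,R}.

The subalgebras which contain a given Borel subalgebra as a hyperplane are its $n$ \emph{minimal parabolic} subalgebras. For $\fb^+$ these are the $\fb^++kf_i$. A minimal parabolic subalgebra $\fp$ has $\mathfrak{sl}_2(k)$ as a quotient. The Borel subalgebras contained in $\fp$ are the preimages of those of $\mathfrak{sl}_2(k)$, and they form a \emph{panel}. More generally, a residue of spherical type consists of the Borel subalgebras in a parabolic subalgebra of finite type. These are the preimages of the Borel subalgebras of its semisimple quotient.

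For $\fb\in X^+$ and $\fb'\in X^-$ put $\delta(\fb,\fb')=\dim(\fb^\perp\cap\fb'^{\perp})$. This is the length of their codistance. They are \emph{opposite} if $\delta(\fb,\fb')=0$. We need the following.

\begin{itemize}
\item[(B1)] If $\delta(\fb,\fb')>0$, there is a panel through $\fb'$ all of whose other members $\fb''$ satisfy $\delta(\fb,\fb'')<\delta(\fb,\fb')$. If $\delta(\fb,\fb')=0$, then in every panel through $\fb'$ all members but one are opposite to $\fb$.
\item[(B2)] The group $U^+$ generated by the positive real root subgroups fixes $\fb^+$ and is transitive on the Borel subalgebras opposite to $\fb^+$.
\item[(B3)] A finite group of type preserving automorphisms of $X^+$, or of $X^-$, stabilizes a residue of spherical type \cite{D}.
\item[(B4)] A semilinear automorphism of $\fg$ carries $(\fb^+,\fb^-)$ to a $G$-conjugate of $(\fb^+,\fb^-)$ or of $(\fb^-,\fb^+)$ \cite{PK}. It therefore acts on the twin building, with a sign and a permutation of the types.
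\end{itemize}

Two further groups act on $\fg$. The torus $T=\Hom(Q,k^\times)$, where $Q$ is the root lattice, acts on root spaces by scalars. The vector group $Z=\Hom(\fg/\fg',\fc)$ acts by $x\mapsto x+z(x)$. An automorphism which preserves $\fh$ and fixes all roots and coroots lies in $ZT$.

\section{Some properties of Kac--Moody fibrations}

\begin{lemma}\label{artin}
Let $B$ be an artinian local ring with residue field $\kappa$, and let $\cL$ be a flat Lie algebra over $B$ with $\cL\otimes_B\kappa=\fg_\kappa$. There is a $B$-linear isomorphism $\psi:\fg_B\to\cL$ such that $\psi(\fg'_B)=[\cL,\cL]$ and $\psi[x,y]=[\psi x,\psi y]$ whenever $x\in\fg'_B$.
\end{lemma}

\begin{proof}
Consider the weights
$$0,\quad \pm\alpha_i,\quad \alpha_i-\alpha_j,\quad \pm(\alpha_j+(1-a_{ij})\alpha_i)\qquad(i\neq j).$$
Choose $h\in\fh$ close to $\rho^\vee$ such that none of them takes the same value on $h$ as a different weight of $\fg$. This excludes only finitely many hyperplanes. Lift $h$ to $\tilde h\in\cL$. Since the maximal ideal of $B$ is nilpotent, $\cL$ is the direct sum of the generalized eigenspaces $\cL_a$, $a\in\QQ$, of $\ad\tilde h$. They are free modules, they reduce to the eigenspaces of $\ad h$, and they form a grading.

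Thus $\cL_0$ reduces to $\fh_\kappa$, and $\cL_{\pm\alpha_i(h)}$ has rank one. Let $E_i,F_i$ be generators of these modules and put $H_i=[E_i,F_i]$. By the choice of $h$ we have $[E_i,F_j]=0$ for $i\neq j$, and the Serre relations hold.

The algebra $\cL_0$ acts on $E_i$ and $F_i$ by characters $\beta_i$ and $\beta_i'$. We may normalize so that $\beta_i(H_i)=2$. Apply $\beta_i$, which kills commutators, to $[x,H_i]=(\beta_i+\beta_i')(x)H_i$. We obtain $\beta_i'=-\beta_i$, so that $H_i$ is central in $\cL_0$. For $i\ne j$ and $r=-a_{ij}$ we have
$$0=(\ad F_i)(\ad E_i)^{r+1}E_j=-(r+1)(\beta_j(H_i)+r)\,(\ad E_i)^rE_j.$$
The last vector has nonzero reduction, so $\beta_j(H_i)=a_{ij}$.

The presentation of $\fg'$ now gives a homomorphism $\fg'_B\to\cL$, and Lemma \ref{realization} gives a compatible isomorphism of modules $\fh_B\to\cL_0$. Together they define $\psi$. The identity $\psi[x,y]=[\psi x,\psi y]$ holds for $y\in\fh_B$ when $x$ is a Chevalley generator, hence for all $x\in\fg'_B$. The map $\psi$ is bijective because its reduction is. Finally $[\cL_0,\cL_0]\subset\bigcap\ker\beta_i=\psi(\fc_B)$, whence $[\cL,\cL]=\psi(\fg_B')$.
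\end{proof}

\begin{proposition}\label{quadratic}
Let $\cL$ be a Kac--Moody fibration over a noetherian local domain $R$.

\smallskip\noindent
{\rm (a)} All geometric fibres of $\cL$ have the same corank.

\smallskip\noindent
{\rm (b)} There is an invariant symmetric form $\cL\times\cL\to R$ which is nondegenerate on every fibre.

\smallskip\noindent
{\rm (c)} $\cL$ is a free $R$-module.
\end{proposition}

\begin{proof}
Let $K$ be the fraction field of $R$ and $\kappa$ its residue field. Let $(\widehat R,\widehat\fm)$ be the completion of its strict henselization. Lemma \ref{artin} applies to $\cL\otimes\widehat R/\widehat\fm^j$ for every $j$.

(a) The module $\cL/[\cL,\cL]$ is finitely generated and becomes free over each $\widehat R/\widehat\fm^j$. Hence it is free. Its rank is the corank $c$ of any fibre.

(b) Let $S$ be the module of coinvariants of $[\cL,\cL]$ in ${\rm Sym}^2\cL$. Its formation commutes with base change. Put $r=1+c(c+1)/2$. By Lemmas \ref{forms} and \ref{artin}, $S\otimes K$ has dimension $r$ and each $S\otimes\widehat R/\widehat\fm^j$ is free of rank $r$. Passing to the limit we obtain a surjection $S\otimes\widehat R\to\widehat R^{\,r}$.

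After tensoring with $K$ this is a surjection of free modules of the same finite rank. Hence its kernel is the $R$-torsion of $S\otimes\widehat R$. By faithfully flat descent, $S/S_{\rm tors}$ is free of rank $r$. It follows that every invariant symmetric form on $\cL\otimes\kappa$ lifts to a $[\cL,\cL]$-invariant symmetric form on $\cL$.

Lift one which does not vanish on the derived algebra. Then $(x,y)$ is a unit for some $x\in[\cL,\cL]$ and $y\in\cL$. By Lemma \ref{forms} the form is invariant and nondegenerate on every fibre. It is invariant on $\cL$ because $\cL\subset\cL\otimes K$.

(c) Let $(y_j)$ be a countable set of module generators. The map $x\mapsto((x,y_j))_j$ from $\cL$ to $R^{\mathbb N}$ is a map of flat modules and is injective on every fibre. Hence it is universally injective, and $\cL$ is a Mittag-Leffler module. A countably generated flat Mittag-Leffler module is projective \cite[Part II, \S2]{RG}, and $R$ is local.
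\end{proof}

We also record a remark on limits. Let a domain $R'$ be a filtered union of $R$-subalgebras $R_j$, and suppose that $\cL\otimes R'$ is split. Then so is $\cL\otimes R_j$ for some $j$. Indeed, the algebras $\cL\otimes R_j$ and $\fg_{R_j}$ are subalgebras of $\cL\otimes R'=\fg_{R'}$, each generated by a fixed finite set. We call this \emph{spreading out}.

\section{The two ends of a Kac--Moody algebra}\label{ends}

In this section and the next, $\fg$ is a Kac--Moody algebra over a field. Two subspaces are \emph{commensurable} if their intersection has finite codimension in both. A subspace $W$ is \emph{commensurated} if $(W+[x,W])/W$ is finite dimensional for every $x\in\fg$. Note that the members of $X^\pm$ are commensurable with $\fn^\pm$.

\begin{proposition}\label{twoends}
A commensurated subspace of $\fg$ is commensurable with $0$, $\fn^+$, $\fn^-$ or $\fg$.
\end{proposition}

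\begin{proof}
Choose $N\geq1$ such that $[x,W]\subset W+\fg^{[-N,N]}$ when $x$ is a Chevalley generator or lies in $\fh$. Replace $W$ by $W+\fg^{[-N,N]}$. Then $W$ is stable under $\fh$, hence graded, and
$$[e_i,W^m]\subset W^{m+1},\qquad[f_i,W^m]\subset W^{m-1}\qquad(m>N).$$
We claim that if $W^m\neq0$ for one $m>N$, then $W^m=\fg^m$ for all large $m$. The symmetric statement holds for negative $m$, and the two together prove the proposition.

Let $J$ be the span of the weight vectors $x$ such that $u(x)\in W$ for every sufficiently long word $u$ in the operators $\ad e_i$. It contains $W^m$ for $m>N$, and it is stable under $\fh$ and the $e_i$. If $x\in J$ is a weight vector and $u$ has length $l$, then
$$u([f_i,x])=[f_i,u(x)]-[\ad f_i,u](x).$$
The last term is a linear combination of words of length $l-1$ applied to $x$. So both terms lie in $W$ when $l$ is large. Thus $J$ is an ideal. It is not central, so it contains every $e_j$. This says that $\fg^m\subset W$ for large $m$.
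\end{proof}

\begin{example}
The fibrewise condition in the definition of a Kac--Moody fibration is not an open one; compare \cite{FS}. Let $R=k[s]$ and $C=R[t^{\pm1},(1-st)^{-1}]$. Extend $\mathfrak{sl}_2\otimes C$ by the central cocycle given by the residue at $t=0$ and by the derivation $t\,d/dt$. The result is flat and finitely generated over $R$, and its fibre at $s=0$ is of type $A_1^{(1)}$. In any other fibre, the functions regular at $0$, at $1/s$ and at $\infty$ give three pairwise incommensurable commensurated subspaces of infinite dimension and codimension. By Proposition \ref{twoends} that fibre is not a Kac--Moody algebra.
\end{example}

\section{Self-dual filtrations}

Assume that the ground field is algebraically closed, and fix a nondegenerate invariant symmetric form on $\fg$.

\begin{proposition}\label{filtration}
Let $(F^m)_{m\in\ZZ}$ be a decreasing filtration of $\fg$, with union $\fg$ and finite dimensional quotients, such that
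$$[F^l,F^m]\subset F^{l+m},\qquad[F^0,F^0]\subset F^1,\qquad(F^m)^\perp=F^{1-m}.$$
After applying an element of $G$, and possibly the Chevalley involution, we have
$$\fn^+\subset F^1,\qquad\fh'+\fn^+\subset F^0\subset\fb^+.$$
\end{proposition}

\begin{proof}
The subspace $F^1$ is commensurated, and it is commensurable with its orthogonal $F^0$. So it has infinite dimension and infinite codimension. By Proposition \ref{twoends} we may assume that it is commensurable with $\fn^+$. Choose $\fb\in X^+$ for which $\dim F^0/(F^0\cap\fb)$ is minimal. After conjugation we may assume that $\fb=\fb^+$.

For some $N\geq1$ we have $F^0\subset\fg^{\geq-N}$, and therefore $F^1\supset\fg^{>N}$. For large $m$, the space $F^m$ lies in $\fg^{\geq-N}$ and is orthogonal to $F^{1-m}\supset\fg^{[-1,N]}$. Hence
\begin{equation}\label{deep}
F^m\subset\fg^{\geq2}\qquad\text{for }m\gg0.
\end{equation}

Let $P_m$ and $Q_m$ be the images in $\fg^m$ of $F^0\cap\fg^{\geq m}$ and $F^1\cap\fg^{\geq m}$. Both families are graded subalgebras. By duality in the finite dimensional nondegenerate space $\fg^{\geq-N}/\fg^{>N}$, the orthogonal of $P_m$ in $\fg^{-m}$ is $Q_{-m}$ for $|m|\leq N$.

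Let $x\in F^1\cap\fb^+$ have component $h$ in $\fh$. Then $(\ad x)^me_i$ is congruent to $\alpha_i(h)^me_i$ modulo $\fg^{\geq2}$. By (\ref{deep}) it lies in $\fg^{\geq2}$ for large $m$. Thus $Q_0\subset\fc$, and so $P_0\supset\fh'$. The simple roots have distinct restrictions to $\fh'$. It follows that $P_{-1}$ is spanned by some of the $f_i$.

Suppose that $f_i\in P_{-1}$, and let $\fp=\fb^++kf_i$. The derived series of $F^0$ enters every $F^m$. By (\ref{deep}), the image of $F^0\cap\fp$ in $\mathfrak{sl}_2(k)$ is therefore solvable. So $F^0\cap\fp$ lies in a member $\fb'$ of the panel of $\fp$. Then $F^0\cap\fb'=F^0\cap\fp$ strictly contains $F^0\cap\fb^+$, contrary to the choice of $\fb$.

We conclude that $P_{-1}=0$, that is, $Q_1=\fg^1$. Hence $Q_m=\fg^m$ for all $m\geq1$. Since $F^1\supset\fg^{>N}$, this gives $F^1\supset\fn^+$ and $F^0\subset\fb^+$. Finally $\fh'\subset P_0$ gives $\fh'\subset F^0$.
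\end{proof}

\section{A finiteness theorem}\label{finite}

In Sections \ref{finite} and \ref{special} we use the following notation. The ring $R$ is a noetherian normal local domain with fraction field $K$. The algebra $\cL$ is a Kac--Moody fibration over $R$, with a form as in Proposition \ref{quadratic}. We are given a splitting $\cL\otimes K=\fg_K$. Let $V$ be a valuation ring of $K$ dominating $R$, and let $\ol\kappa$ be an algebraic closure of its residue field. Put
$$\cL_V=\cL\otimes_RV\subset\fg_K,\qquad\fl=\cL_V\otimes_V\ol\kappa.$$
Then $\fl$ is a Kac--Moody algebra with a nondegenerate invariant form and with the same corank as $\fg$. We fix a splitting of $\fl$, and write $\fl^m$, $\fh_\fl$, $\fn_\fl^\pm$, $\fb^\pm_\fl$ for the corresponding subspaces.

For a subspace $Y\subset\fg_K$, the module $\cL_V/(Y\cap\cL_V)$ is torsion free. So the \emph{reduction} $\ol Y=(Y\cap\cL_V)\otimes_V\ol\kappa$ is a subspace of $\fl$. If $Y$ is finite dimensional, then $Y\cap\cL_V$ is a direct summand of the free module $\cL_V$, and $\dim\ol Y=\dim Y$. If $Y\subset Y'$, then $\dim\ol{Y'}/\ol Y\leq\dim Y'/Y$. We put
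$$F^m=\ol{\fg_K^{\geq m}},\qquad W^m=\ol{\fg_K^{<m}}.$$

\begin{lemma}\label{oneend}
Each of $F^m$ and $W^m$ is commensurable with $\fn^+_\fl$ or with $\fn_\fl^-$.
\end{lemma}

\begin{proof}
The $F^m$ form an exhaustive Lie algebra filtration with finite dimensional quotients. Hence they are commensurated. Each is infinite dimensional. It also has infinite codimension, because it is orthogonal to $F^{1-m}$. Now apply Proposition \ref{twoends}. The same argument applies to $W^m$.
\end{proof}

\begin{theorem}\label{finiteness}
Let $\pi$ be the projection of $\fg_K$ onto $\fg_K^{\geq m}$ along $\fg_K^{<m}$. Then $(\pi\cL+\cL)/\cL$ is a finitely generated $R$-module.
\end{theorem}

\begin{proof} There are three steps.

\smallskip\noindent
{\it Step 1.} Call an operator $\varphi$ of $\fg_K$ \emph{bounded} if $a\varphi(\cL)\subset\cL$ for some nonzero $a\in R$. We show that $\pi$ is bounded.

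The projection onto $\fg^l_K$ has the form $y\mapsto\sum(y,u^j)u_j$, for dual bases of $\fg_K^{-l}$ and $\fg_K^l$. So it is bounded. For homogeneous $x$, the commutator $[\pi,\ad x]$ is, up to sign, $\ad x$ composed with a finite sum of these projections. Hence $[\pi,\ad x]$ is bounded and of finite rank for every $x\in\fg_K$.

Let $x_1,\dots,x_r$ generate the Lie algebra $\cL$. Choose $a\neq0$ such that $a\pi(x_j)\in\cL$ and $a[\pi,\ad x_j](\cL)\subset\cL$ for all $j$. The identity
$$a\pi[x_j,y]=[x_j,a\pi y]+a[\pi,\ad x_j](y)$$
shows, by induction on the length of Lie monomials, that $a\pi(\cL)\subset\cL$.

\smallskip\noindent
{\it Step 2.} Assume that $R=V$ is a discrete valuation ring with uniformizer $s$. The map $\pi$ identifies
$$H=\cL\big/\big((\cL\cap\fg_K^{\geq m})+(\cL\cap\fg_K^{<m})\big)$$
with $(\pi\cL+\cL)/\cL$. By Step 1, $H$ is killed by a power of $s$. So it suffices to show that $H\otimes\ol\kappa=\fl/(F^m+W^m)$ is finite dimensional. Suppose that it is not. By Lemma \ref{oneend} we may then assume that $F^m$ and $W^m$ are both commensurable with $\fn_\fl^+$.

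We prove by induction on $j\in\ZZ$ that
\begin{equation}\label{expansion}
\pi=\varphi_j+s^j\nu_j,\qquad\varphi_j\text{ of finite rank},\qquad\nu_j(\cL)\subset\cL.
\end{equation}
For $j\ll0$ this holds with $\varphi_j=0$. Assume it for some $j$, and let $\ol\nu$ be the operator induced by $\nu_j$ on $\fl$. It has three properties.
\begin{itemize}
\item[(i)] For every $x\in\fl$, the commutator $[\ol\nu,\ad x]$ has finite rank. Indeed, this is true of $[\nu_j,\ad x]$ for $x\in\cL$.
\item[(ii)] The image of $\ol\nu$ lies in $\fl^{\geq-N}$ for some $N$. Indeed, the image of $\nu_j$ lies in some $\fg_K^{\geq l}$, and $F^l$ is commensurable with $\fn_\fl^+$.
\item[(iii)] The restriction of $\ol\nu$ to $\fl^{\geq-N}$ has finite rank. Indeed, $\nu_j$ kills $\fg_K^{<m}\cap\ker\varphi_j$. So $\ol\nu$ kills a subspace of finite codimension in $W^m$, and $W^m$ is commensurable with $\fn_\fl^+$.
\end{itemize}

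Let $D$ be the inner derivation which defines the grading of $\fl$. By (i), the image of $[D,\ol\nu]$ lies in some $\fl^{\leq N'}$. For $y\in\fl^l$ with $l<-N$ we have $[D,\ol\nu]y=(D-l)\ol\nu y$. The operator $D-l$ acts by a nonzero scalar on each homogeneous component of $\fl^{\geq-N}$. By (ii) it follows that $\ol\nu y\in\fl^{[-N,N']}$. Together with (iii), this shows that $\ol\nu$ has finite rank.

Hence $\nu_j(\cL)\subset E+s\cL$ for a finitely generated direct summand $E$ of $\cL$. Let $p$ be a projection of $\cL$ onto $E$. Then (\ref{expansion}) holds for $j+1$, with $\varphi_{j+1}=\varphi_j+s^jp\nu_j$. This completes the induction.

Now take $j=1$. The space $\fg_K^{\geq m}\cap\ker\varphi_1$ is nonzero, so it contains some $x\in\cL\setminus s\cL$. But $x=\pi x=s\nu_1x\in s\cL$, a contradiction.

\smallskip\noindent
{\it Step 3.} In the general case, choose a basis of $\cL$, and take $a$ as in Step 1. Apply Step 2 to $R_\fq$ for each of the finitely many primes $\fq$ of height one which contain $a$. We obtain a finite set $J$ of basis vectors with the following property: the coordinates outside $J$ of any element of $\pi\cL$ lie in each of these $R_\fq$. These coordinates also lie in $a^{-1}R$, so they lie in $R$ by normality. Thus $(\pi\cL+\cL)/\cL$ embeds in $(a^{-1}R/R)^J$.
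\end{proof}

\begin{corollary}\label{index}
For every $m$, the $V$-module
$$H_m=\cL_V\big/\big((\cL_V\cap\fg_K^{\geq m})+(\cL_V\cap\fg_K^{<m})\big)$$
is finitely presented and torsion. Moreover
$$\dim(F^m\cap W^m)=\codim(F^m+W^m)<\infty.$$
\end{corollary}

\begin{proof}
By the theorem, $H_m\simeq(\pi\cL_V+\cL_V)/\cL_V$ is a finitely generated submodule of $(a^{-1}V/V)^J$ for a finite set $J$. A valuation ring is coherent, so $H_m$ is finitely presented. It is therefore a finite direct sum of modules $V/bV$ with $b\neq0$. Consequently ${\rm Tor}_1^V(H_m,\ol\kappa)$ and $H_m\otimes\ol\kappa$ have the same finite dimension. They are the kernel and the cokernel of $F^m\oplus W^m\to\fl$.
\end{proof}

\section{Specialization of Borel subalgebras}\label{special}

Let $M_m$ be the image of $\cL_V\cap\fg_K^{\geq m}$ in $\fg_K^m$.

\begin{lemma}\label{selfdual}
Each $M_m$ is a free $V$-module of rank $\dim\fg^m$, and $(F^m)^\perp=F^{1-m}$.
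\end{lemma}

\begin{proof}
Since $H_{m+1}$ is finitely generated, there is $l\geq m$ such that
$$\cL_V=(\cL_V\cap\fg_K^{>m})+(\cL_V\cap\fg_K^{\leq l}).$$
So $M_m$ is the image of the finitely generated module $\cL_V\cap\fg_K^{[m,l]}$. This proves the first assertion.

For the second, put $F=F^m$, $W=W^m$, $F'=F^{1-m}$ and $W'=W^{1-m}$. Then $F'\subset F^\perp$ and $W'\subset W^\perp$. Using Corollary \ref{index} we obtain
\begin{align*}
\dim(F'\cap W')&\leq\dim(F^\perp\cap W^\perp)\leq\codim(F+W)=\dim(F\cap W)\\
&\leq\codim(F^\perp+W^\perp)\leq\codim(F'+W')=\dim(F'\cap W').
\end{align*}
So equality holds throughout. The pairs $(F',W')$ and $(F^\perp,W^\perp)$ thus have the same sum and the same intersection. This forces $F'=F^\perp$.
\end{proof}

\begin{proposition}\label{borel}
{\rm (a)} The reductions of $\fb_K^+$ and $\fb_K^-$ are Borel subalgebras of $\fl$, of opposite signs.

\smallskip\noindent
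{\rm (b)} The Cartan matrix of $\fl$ is $A$. The simple coroots lie in $M_0$, and the simple roots are $V$-valued on $M_0$. Both families remain linearly independent modulo the maximal ideal.

\smallskip\noindent
{\rm (c)} Reduction is a bijection from the minimal parabolic subalgebras containing $\fb_K^\pm$ onto those containing its reduction.
\end{proposition}

\begin{proof}
By Lemma \ref{selfdual}, Proposition \ref{filtration} applies to $(F^m)$. After changing the splitting of $\fl$ we have
$$\fn_\fl^+\subset F^1,\qquad\fh_\fl'+\fn_\fl^+\subset F^0\subset\fb_\fl^+.$$

We first show that $F^0=\fb_\fl^+$. The image of $M_0$ in $\fh_K/\fh'_K$ is free of rank $c$. This yields a surjection $\phi:F^0\to\ol\kappa^{\,c}$, which kills $F^1$ and every $[F^m,F^{-m}]$. Let $e$ be a positive Chevalley generator of $\fl$. We have $\bigcap F^m=0$ by self-duality, so $e\in F^m\setminus F^{m+1}$ for some $m$. There is then $y\in F^{-m}$ with $(e,y)\neq0$. The element $[e,y]$ lies in $F^0\subset\fb^+_\fl$, and its component in $\fh_\fl$ is a nonzero multiple of the simple coroot attached to $e$.

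Hence $\phi$ kills $\fh'_\fl+\fn_\fl^+$. This subspace has codimension $c$ in $\fb_\fl^+$, because $\fl$ has corank $c$. Therefore $F^0=\fb_\fl^+$ and $F^1=\fn_\fl^+$. The same argument applies to $\fb_K^-$. The two reductions have finite dimensional intersection by Corollary \ref{index}. This proves (a).

We now have $M_0\otimes\ol\kappa=F^0/F^1=\fh_\fl$. As the coranks agree, $\fl$ has $n$ simple roots. Since $F^2\supset[F^1,F^1]=\fl^{\geq2}$ and $\dim F^1/F^2=n$, we get $F^2=\fl^{\geq2}$. By duality $F^{-1}=\fl^{\geq-1}$. Thus $M_{\pm1}\otimes\ol\kappa=\fl^{\pm1}$, compatibly with brackets.

The lattice $M_0$ acts on $M_1$ with eigenvalues $\alpha_1,\dots,\alpha_n$. So these are $V$-valued. Comparing characteristic polynomials, we see that their reductions are the $n$ simple roots of $\fl$. Let $E_i$ and $F_i$ generate $M_1\cap Ke_i$ and $M_{-1}\cap Kf_i$. Their reductions are nonzero root vectors of $\fl$ for the $i$-th simple root and its negative. Hence $\alpha_i([E_i,F_i])$ is a unit. It follows that $\alpha_i^\vee$ lies in $M_0$ and reduces to the $i$-th simple coroot of $\fl$. The integers $a_{ij}=\alpha_j(\alpha_i^\vee)$ therefore form the Cartan matrix of $\fl$. This proves (b).

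The reduction of $\fb_K^++Kf_i$ is obtained from $\fb_\fl^+$ by adjoining the reduction of $F_i$. This proves (c) for $\fb_K^+$, and the case of $\fb_K^-$ is symmetric.
\end{proof}

\section{Fibrations over valuation rings}

\begin{theorem}\label{valuation}
Let $\cL$ be a Kac--Moody fibration over a noetherian normal domain $R$ with fraction field $K$, and assume that $\cL\otimes K=\fg_K$. Let $V$ be a valuation ring of $K$ containing $R$. Then there are $u\in U^+$, $z\in Z$ and $t\in T$, defined over $K$, such that $\cL\otimes_RV=uzt(\fg_V)$. In particular $\cL\otimes_RV$ is split.
\end{theorem}

\begin{proof}
After localizing $R$ we are in the situation of Section \ref{finite}. By (B2), every $\fb\in X^-$ opposite to $\fb_K^+$ is the negative Borel subalgebra of a splitting whose positive one is $\fb_K^+$. So Proposition \ref{borel} applies to it. Choose such a $\fb$ for which $\delta(\ol{\fb_K^+},\ol\fb)$ is minimal. After changing the splitting by an element of $U^+$, we may assume that $\fb=\fb_K^-$.

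\smallskip\noindent
{\it Step 1. The two reductions are opposite.} Suppose not. By (B1) and Proposition \ref{borel}(c), there is an index $i$ with the following property. If $\fp=\fb_K^-+Ke_i$, then every member of the panel of $\ol\fp$ other than $\ol\fb$ gives a smaller value of $\delta$.

Let $\Lambda$ be the image of $\fp\cap\cL_V$ in $\mathfrak{sl}_2(K)$. Apply Proposition \ref{borel}(b) to the opposite splitting. It shows that $\Lambda$ contains an element $h$ congruent to $\alpha_i^\vee$ modulo $Kf_i$. The eigenvalues of $\ad h$ are $2,0,-2$, so $\Lambda$ is the direct sum of three eigenmodules. The one for the eigenvalue $2$ is isomorphic to $(\fp\cap\cL_V)/(\fb\cap\cL_V)$, which is free of rank one. Let $e$ generate it, and let $f$ be a nonzero element of $\Lambda\cap Kf_i$.

For $\lambda\in\QQ$, let $\fb_\lambda$ be the preimage in $\fp$ of $\exp(\lambda\ad f)(Ke+Kh)$. These are distinct members of the panel of $\fp$. So by (B1) we may choose $\lambda$ such that $\fb_\lambda$ is opposite to $\fb_K^+$. The element $\exp(\lambda\ad f)e$ lies in $\Lambda$ and is congruent to $e$ modulo $Kh+Kf$. Hence $\fb_\lambda$ contains a generator of $(\fp\cap\cL_V)/(\fb\cap\cL_V)$. Thus $\ol{\fb_\lambda}$ is a Borel subalgebra contained in $\ol\fp$ and different from $\ol\fb$. This contradicts minimality.

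\smallskip\noindent
{\it Step 2. The algebra is split.} By Step 1 and Lemma \ref{selfdual} we have
$$\fl=F^0\oplus W^0=F^1\oplus W^1.$$
Nakayama's lemma gives $H_0=H_1=0$. So the projections onto $\fg_K^{\geq0}$ and $\fg_K^{\geq1}$ preserve $\cL_V$, and $M_0=\cL_V\cap\fh_K$.

By Proposition \ref{borel}(b), $M_0$ contains elements on which the simple roots take any prescribed integer values. Since $\QQ\subset V$, it follows that $\cL_V$ is the direct sum of its intersections with $\fh_K$ and the root spaces. Choose generators $E_i$ and $F_i$ of $\cL_V\cap Ke_i$ and $\cL_V\cap Kf_i$ with $[E_i,F_i]=\alpha_i^\vee$. By Lemma \ref{realization} there is $\tau\in ZT$ which carries $\fh_V,e_i,f_i$ to $M_0,E_i,F_i$.

Then $\tau(\fg_V)\subset\cL_V$. The reductions of $M_0$, of the $E_i$ and of the $F_i$ generate $\fl$. Nakayama's lemma, applied to each root space, gives $\tau(\fg_V)=\cL_V$.
\end{proof}

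\begin{corollary}\label{modification}
Let $\cL$ be a Kac--Moody fibration over a noetherian normal domain $R$ with fraction field $K$. All its geometric fibres have the same Cartan matrix. There is a finite extension $K'/K$ such that, if $R'$ is the integral closure of $R$ in $K'$, then $\cL$ is Zariski locally split on some projective birational model of $\Spec R'$.
\end{corollary}

\begin{proof}
By spreading out, $\cL$ splits over a finite extension $K'$ of $K$. The ring $R'$ is finite over $R$ and normal. Theorem \ref{valuation} shows that $\cL$ splits over every valuation ring $V$ of $K'$ containing $R'$. Every prime of $R'$ is the centre of such a ring, so the first assertion follows.

By spreading out, $\cL$ splits over a finitely generated $R'$-subalgebra of each $V$. The Zariski--Riemann space is quasi-compact. Hence there are finitely many such subalgebras $R_1,\dots,R_r$ such that every $V$ contains one of them. Let $Y$ be a projective birational model of $\Spec R'$ which dominates a projective closure of each $\Spec R_j$. Every point of $Y$ is the centre of some $V$. So the preimages of the $\Spec R_j$ cover $Y$.
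\end{proof}

\begin{remark}
The Cartan matrix is in fact locally constant over any noetherian base. Indeed, every specialization of points is realized by a discrete valuation ring.
\end{remark}

\section{Fibrations over Dedekind rings are locally split}\label{last}

We begin with the generically split case. Given fractional ideals $\fa_1,\dots,\fa_n$ of a Dedekind ring $R$ with fraction field $K$, put
$$\fg(\fa)=\fh_R\oplus\bigoplus_{\alpha=\sum m_i\alpha_i}\fg_\alpha\otimes_\QQ\fa_1^{m_1}\cdots\fa_n^{m_n}\ \subset\ \fg_K.$$

\begin{theorem}\label{picard}
A Kac--Moody fibration $\cL$ over a Dedekind ring $R$ with $\cL\otimes K=\fg_K$ is isomorphic to some $\fg(\fa)$. If $R$ is a principal ideal domain, then $\cL$ is split.
\end{theorem}

\begin{proof}
Both $\cL$ and $\fg_R$ are finitely generated. So $\cL_\fq=\fg_{R_\fq}$ for all maximal ideals $\fq$ outside a finite set $\Sigma$. For $\fq\in\Sigma$, Theorem \ref{valuation} gives $\cL_\fq=\gamma_\fq t_\fq(\fg_{R_\fq})$ with $\gamma_\fq\in U^+Z$ and $t_\fq\in T$. Choose $\fa$ such that $\fg(\fa)_\fq=t_\fq(\fg_{R_\fq})$ for $\fq\in\Sigma$, and $\fg(\fa)_\fq=\fg_{R_\fq}$ for $\fq\notin\Sigma$.

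We may write $\gamma_\fq=x_1(\lambda_{1,\fq})\cdots x_r(\lambda_{r,\fq})$ with $\lambda_{j,\fq}\in K$. Here each $x_j$ is a real root subgroup or a one-parameter subgroup of $Z$, defined over $\QQ$. By allowing zero parameters we can take the $x_j$ independent of $\fq$.

Choose $\lambda_j\in K$ which is integral outside $\Sigma$ and $\fq$-adically close to $\lambda_{j,\fq}$ for each $\fq\in\Sigma$. Put $\gamma=x_1(\lambda_1)\cdots x_r(\lambda_r)$. Then $\gamma$ preserves $\fg_{R_\fq}$ for $\fq\notin\Sigma$. For $\fq\in\Sigma$, the values of $(\gamma_\fq^{-1}\gamma)^{\pm1}$ on a finite generating set of $\fg(\fa)_\fq$ are polynomials in the $\lambda_j$. So if the approximation is close enough, $\gamma_\fq^{-1}\gamma$ preserves $\fg(\fa)_\fq$. Hence $\cL=\gamma(\fg(\fa))$. If the $\fa_i$ are principal, then $\fg(\fa)=t(\fg_R)$ for some $t\in T$.
\end{proof}

It remains to split the generic fibre. Let $\mathcal M$ be a Lie algebra over a field $K$. Let $K'/K$ be a finite Galois extension with group $\Gamma$, and suppose that $\mathcal M\otimes K'=\fg_{K'}$. By (B4), the action of $\Gamma$ on the signs and the types defines a homomorphism
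$$\varepsilon:\Gamma\longrightarrow\{\pm1\}\times{\rm Aut}(A).$$
Suppose that $\varepsilon$ is trivial. By (B3), $\Gamma$ then stabilizes a parabolic subalgebra $\fp^\pm$ of finite type of each sign. Its semisimple quotient descends to a Lie algebra $\fs^\pm$ over $K$.

\begin{lemma}\label{descent}
If $\varepsilon$ is trivial and both $\fs^+$ and $\fs^-$ have a Borel subalgebra over $K$, then $\mathcal M$ is split.
\end{lemma}

\begin{proof}
There are $\Gamma$-stable Borel subalgebras $\fb\in X^+$ and $\fb'\in X^-$. Choose them with $\delta(\fb,\fb')$ minimal. Every panel through $\fb'$ is $\Gamma$-stable. It corresponds to a $K$-form of $\mathfrak{sl}_2$ having a Borel subalgebra over $K$, so it has $\Gamma$-stable members other than $\fb'$. By (B1), $\fb$ and $\fb'$ are opposite. We may assume that they are $\fb^+$ and $\fb^-$.

Then $\Gamma$ stabilizes $\fh_{K'}$ and each of the lines $K'e_i$ and $K'f_i$. After rescaling, it fixes $e_i$ and $f_i$. Lemma \ref{realization}, applied to $\fh_{K'}^\Gamma$, yields an automorphism of $\fg_{K'}$ which carries $\fg_K$ into $\mathcal M$, hence onto $\mathcal M$.
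\end{proof}

\begin{theorem}\label{main}
A Kac--Moody fibration over a Dedekind ring is split locally for the \'etale topology.
\end{theorem}

\begin{proof}
By spreading out, it suffices to show that a fibration $\cL$ over a strictly henselian discrete valuation ring $R$ is split. Let $K$ be the fraction field of $R$. Let $K'/K$ be a finite Galois extension, with group $\Gamma$, which splits $\cL\otimes K$. Let $R'$ be its valuation ring. The rings $R$ and $R'$ have the same residue field $\kappa$, so $\Gamma$ acts trivially on the special fibre of $\cL\otimes R'$. By Theorem \ref{valuation} we may identify $\cL\otimes R'$ with $\fg_{R'}$.

Let $G_0$ be the group generated by the $\exp(\lambda\ad e_i)$ and $\exp(\lambda\ad f_i)$ with $\lambda\in R'$. Since ${\rm SL}_2(R')$ is transitive on $\mathbb P^1(K')$, the stabilizer in $G_0$ of a panel through $\fb^\pm$ is transitive on that panel. By induction on galleries, $G_0$ is transitive on $X^+$ and on $X^-$. It preserves $\fg_{R'}$ and reduces to the group $G$ of $\fg_\kappa$. Consequently reduction preserves the sign and the type of a parabolic subalgebra. A parabolic subalgebra and its $\Gamma$-conjugates have the same reduction. Hence $\varepsilon$ is trivial.

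Let $\Lambda^\pm$ be the image of $\fp^\pm\cap\cL$ in $\fs^\pm$. The subalgebra $\fp^\pm$ is $G_0$-conjugate to a standard one. So $\Lambda^\pm\otimes_RR'$ is a split semisimple Lie algebra over $R'$. Thus $\Lambda^\pm$ is the Lie algebra of a semisimple $R$-group. The scheme of Borel subgroups of this group is smooth \cite[Exp.~XXII]{SGA3}, so it has an $R$-point by Hensel's lemma. Lemma \ref{descent} now shows that $\cL\otimes K$ is split. By Theorem \ref{valuation}, so is $\cL$.
\end{proof}

\begin{corollary}\label{line}
If $k$ is algebraically closed, every Kac--Moody fibration over $k[t]$ is split.
\end{corollary}

\begin{proof}
Split the generic fibre over a finite Galois extension of $K=k(t)$. The proof of Theorem \ref{main} shows that $\varepsilon$ is trivial on the inertia groups at all points of the affine line. The affine line is simply connected, so $\varepsilon$ is trivial. Since $K$ has cohomological dimension one, every semisimple Lie algebra over $K$ has a Borel subalgebra \cite{St}. By Lemma \ref{descent} the generic fibre is split, and Theorem \ref{picard} applies.
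\end{proof}

Part (a) of the Main Theorem is Theorem \ref{main} together with Corollary \ref{line}. Part (b) follows from Theorems \ref{valuation} and \ref{picard}, and part (c) is Corollary \ref{modification}.

\begin{thebibliography}{CNPY}

\bibitem[CEGP]{CEGP} V. Chernousov, V. Egorov, P. Gille and A. Pianzola, \emph{A cohomological proof of Peterson--Kac's theorem on conjugacy of Cartan subalgebras for affine Kac--Moody Lie algebras}, J. Algebra 399 (2014), 55--78.

\bibitem[CGP]{CGP} V. Chernousov, P. Gille and A. Pianzola, \emph{Conjugacy theorems for loop reductive group schemes and Lie algebras}, Bull. Math. Sci. 4 (2014), 281--324.

\bibitem[CNPY]{CNPY} V. Chernousov, E. Neher, A. Pianzola and U. Yahorau, \emph{On conjugacy of Cartan subalgebras in extended affine Lie algebras}, Adv. Math. 290 (2016), 260--292.

\bibitem[D]{D} M. W. Davis, \emph{Buildings are {\rm CAT(0)}}, in: Geometry and cohomology in group theory (Durham, 1994), London Math. Soc. Lecture Note Ser. 252 (1998), 108--123.

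\bibitem[FS]{FS} A. Fialowski and M. Schlichenmaier, \emph{Global geometric deformations of current algebras as Krichever--Novikov type algebras}, Comm. Math. Phys. 260 (2005), 579--612.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[L]{L} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.

\bibitem[LR]{LR} P. B. A. Lecomte and C. Roger, \emph{Rigidity of current Lie algebras of complex simple type}, J. London Math. Soc. 37 (1988), 232--240.

\bibitem[MPS]{MPS} J. Morita, A. Pianzola and T. Shibata, \emph{Affine Kac--Moody groups and Lie algebras in the language of SGA3}, arXiv:2107.12727.

\bibitem[O]{O} OpenAI, \emph{An explicit failure of complex affine-space cancellation}, preprint (2026), github.com/openai/math.

\bibitem[PK]{PK} D. H. Peterson and V. G. Kac, \emph{Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. U.S.A. 80 (1983), 1778--1782.

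\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[R]{R} B. R\'emy, \emph{Groupes de Kac--Moody d\'eploy\'es et presque d\'eploy\'es}, Ast\'erisque 277 (2002).

\bibitem[Sa]{Sa} A. Sathaye, \emph{Polynomial ring in two variables over a D.V.R.: a criterion}, Invent. Math. 74 (1983), 159--168.

\bibitem[Se]{Se} C. S. Seshadri, \emph{Triviality of vector bundles over the affine space $K^2$}, Proc. Nat. Acad. Sci. U.S.A. 44 (1958), 456--458.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[St]{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965), 49--80.

\bibitem[Ta]{Ta} J. Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. 1 (1968), 149--159.

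\bibitem[Ti]{Ti} J. Tits, \emph{Twin buildings and groups of Kac--Moody type}, in: Groups, combinatorics and geometry (Durham, 1990), London Math. Soc. Lecture Note Ser. 165 (1992), 249--286.

\end{thebibliography}

\end{document}
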